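\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=14.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\HH}{\boldsymbol{H}}
\newcommand{\K}{\boldsymbol{K}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hh}{\hat{\mathfrak{h}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
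\title{Projectively flat principal bundles over\\ flat Grassmannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the principal bundles with semisimple structure group over a flat Grassmannian manifold which carry an invariant flat projective structure compatible with the base. Up to covering they all arise by castling transformations, and their structure groups are given by a Diophantine equation together with a congruence. This extends and corrects a theorem of Kato, whose conjecture on the equation we disprove. We also determine all flag geometries of dimension at least two over which such bundles exist.
\end{abstract}

\section{Introduction}
Fix integers $1\le\alpha\le\beta$ with $l:=\alpha+\beta\ge3$, and put $PL(n)=GL(n,\R)/\R^*$. A manifold $M$ has a flat Grassmannian structure of type $(\beta,\alpha)$ if it is locally modelled on the Grassmannian of $\alpha$-planes in $\R^l$, with transition maps in $PL(l)$. For $\alpha=1$ one speaks of a flat projective structure.

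Kato \cite{K2} carried the castling transformations of Sato and Kimura \cite{SK} over to this setting. From $M$ he obtained infinitely many projectively flat principal bundles, with groups $\prod_{i=1}^jPL(k_i)$. His main theorem \cite[Theorem 1.1]{K2} asserts that the tuples $\bk=(k_1,\dots,k_j)$ so obtained are the solutions of the Grassmannian type equation
\[
(\ast)\qquad \alpha\beta+\sum_{i=1}^j(k_i^2-1)+1=l\,k_1\cdots k_j
\]
with $k_i\ge\alpha$ for all $i$. He conjectured that no solution has all $k_i<\alpha$, which would make the inequalities superfluous.

That theorem describes the output of one construction. In this paper we classify the bundles themselves, with no assumption on how they are constructed or on the simple factors of the structure group. By a \emph{projectively flat $H$-bundle} we mean a principal $H$-bundle $N\to M$ with an $H$-invariant flat projective structure on $N$. We call it \emph{compatible} if every local infinitesimal automorphism of $M$ lifts locally to a projective vector field on $N$. An isomorphism of such bundles is a projective diffeomorphism over the identity of $M$, equivariant for an isomorphism of the structure groups.

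Tuples are unordered, and entries equal to $1$ are deleted, since they affect neither $(\ast)$ nor the group. The empty tuple is allowed. We write $p=k_1\cdots k_j$, and call $\bk$ \emph{admissible} if it satisfies $(\ast)$ and
\[
(\ast\ast)\qquad p\equiv\pm\alpha\pmod l .
\]

\begin{thm}\label{main}
Let $M$ be a connected manifold with a flat Grassmannian structure of type $(\beta,\alpha)$.
\begin{enumerate}
\item[\rm(1)] For every admissible $\bk$, castling transformations give a compatible projectively flat $\prod PL(k_i)$-bundle $M_\bk$ over $M$. There is one such bundle if $\alpha<\beta$, and there are two non-isomorphic ones if $\alpha=\beta$.
\item[\rm(2)] Let $H$ be any Lie group whose Lie algebra $\h$ is semisimple, and let $N\to M$ be a compatible projectively flat $H$-bundle. Then $\h\cong\bigoplus\sll(k_i,\R)$ for an admissible $\bk$. Each connected component of $N$ covers a component of one of the bundles $M_\bk$, by a projective bundle homomorphism over the identity of $M$. If $H=\prod PL(k_i)$, then $N$ is isomorphic to one of the $M_\bk$.
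\end{enumerate}
\end{thm}

The conclusion fails if compatibility is dropped, or if $H$ is only assumed reductive (see $\S$ 7).

The congruence $(\ast\ast)$ takes the place of the inequalities $k_i\ge\alpha$, and this change is necessary. For $(\alpha,\beta)=(5,13)$ the tuple $(2,2)$ solves $(\ast)$, contrary to the conjecture. Two castling transformations turn it into $(34,610)$. This solution satisfies the inequalities but not $(\ast\ast)$, so it does not occur. The construction in \cite{K2} is not affected. The gap is in \cite[Theorem 6.5]{K2}, where the descent can end at a solution with all $k_i<\alpha$. The next theorem accounts for all solutions. Call a solution of $(\ast)$ \emph{exceptional} if $p<\alpha$, and put
\[
D=D(\bk)=p^2-1-\sum_{i=1}^j(k_i^2-1).
\]

\begin{thm}\label{arith}
\begin{enumerate}
\item[\rm(1)] Every solution of $(\ast)$ is castling equivalent to exactly one tuple which is either $(\alpha)$ or exceptional. The class of $(\alpha)$ is the set of admissible tuples.
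\item[\rm(2)] A nonempty solution has all $k_i<\alpha$ iff it is exceptional. A tuple is an exceptional solution iff $j\ge2$ and $(\alpha,\beta)=(p+d,\,p+D/d)$ for a positive divisor $d$ of $D$ with $d^2\le D$.
\item[\rm(3)] If there is no exceptional solution, then every solution is admissible and has all $k_i\ge\alpha$. Otherwise infinitely many solutions with all $k_i\ge\alpha$ are not admissible.
\item[\rm(4)] For a given $\alpha$, Kato's conjecture holds for all $\beta$ iff $\alpha\in\{1,2,3,4,6\}$.
\end{enumerate}
\end{thm}

Compatibility makes sense over a manifold modelled on any flag manifold, and the same method settles that case too.

\begin{thm}\label{flag}
Let $G$ be a connected semisimple Lie group acting effectively on a flag manifold $X=G/P$ with $\dim X\ge2$, and let $M$ be a connected manifold with a $(G,X)$-structure. There is a compatible projectively flat bundle over $M$ with semisimple structure group iff one of the following holds:
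\begin{enumerate}
\item[\rm(a)] $\g=\sll(l,\R)$ and $X$ is a real Grassmannian;
\item[\rm(b)] $\g=\sll(l/2,\HH)$ and $X$ is the Grassmannian of quaternionic $\alpha/2$-planes in $\HH^{l/2}$;
\item[\rm(c)] $\g$ is the symplectic algebra of $\R^l$ and $X=\PP(\R^l)$.
\end{enumerate}
In case {\rm(b)} every admissible tuple has exactly one even entry $k_i$. Theorem \ref{main} holds in this case, with the corresponding factor $PL(k_i)$ replaced by $GL(k_i/2,\HH)/\R^*$ and $\sll(k_i,\R)$ by $\sll(k_i/2,\HH)$.
\end{thm}

The passage from invariant flat projective structures to representations goes back to Agaoka \cite{Ag}. Kato \cite{K1} expressed it in terms of prehomogeneous vector spaces, and used \cite{SK} to treat the irreducible structures on complex Lie groups. Here irreducibility is not assumed; proving it is a key step (Lemma \ref{irred}). Descent by castling on tensor spaces appears in \cite{SK} and later in \cite{Ve,BRV,DMW}, where prehomogeneity, stability and the dimension of the quotient are determined. The behaviour of common divisors under castling is used in \cite{BG,BRV}. These works do not ask when the quotient is a flag manifold.

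In $\S$ 2 we attach a linear model to each compatible bundle. Theorem \ref{arith} is proved in $\S$ 3, and the bundles $M_\bk$ are constructed in $\S$ 4. In $\S$ 5 we classify linear models, and in $\S$ 6 we deduce Theorems \ref{main} and \ref{flag}. Examples are collected in $\S$ 7.

\section{Preliminaries}
{\bf 2.1 \ Compatible bundles and linear models}

\medskip\noindent
Let $\g$ be a real semisimple Lie algebra, and $\p$ a parabolic subalgebra containing no nonzero ideal, with $\dim\g/\p\ge2$. The flag manifold $X$ is the conjugacy class of $\p$. In particular a point of $X$ is determined by its isotropy algebra. Let $G$ be an open subgroup of $\Aut(\g)$ preserving $X$, and let $M$ have a $(G,X)$-structure. An infinitesimal automorphism of $M$ is a vector field which is locally given in the charts by elements of $\g$. We attach to $\xi\in\g$ the generator of $\exp(-t\xi)$, so that brackets are preserved.

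A projectively flat bundle $\pi:N\to M$ is compatible if, for each $u\in N$, every germ of an infinitesimal automorphism at $\pi(u)$ is the projection of a germ of a projective vector field at $u$.

The following definition is used over $\R$ and over $\C$. We write $\hh$ for the direct sum of $\h$ and the ground field, the latter acting on modules by scalars.

\begin{df}
A linear model of $(\g,\p)$ is a triple $(\h,V,v)$, where $\h$ is a semisimple Lie algebra (possibly zero), $V$ is a finite dimensional $\g\oplus\h$-module, and $v\in V$ satisfies:
\begin{enumerate}
\item[\rm(M1)] the map $\hh\to V$, $\eta\mapsto\eta v$, is injective;
\item[\rm(M2)] the map $\g\to V/\hh v$, $\xi\mapsto\xi v$, is surjective with kernel $\p$.
\end{enumerate}
\end{df}

In a linear model both $\g$ and $\hh$ act faithfully. The complexification of a real linear model is a complex one. For any $\h$-module $V$ we denote by $V^\circ$ the Zariski open set of vectors satisfying (M1).

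\begin{prop}\label{linearize}
Let $\pi:N\to M$ be a compatible projectively flat $H$-bundle with $\h$ semisimple. Take a projective chart $\psi$ at $u\in N$ with $\psi(u)=[v]\in\PP(V)$, and a chart $\varphi$ of $M$ at $\pi(u)$. Let $\p$ be the isotropy algebra of $\varphi(\pi(u))$. Then $V$ has a $\g\oplus\h$-module structure making $(\h,V,v)$ a linear model of $(\g,\p)$. Near $u$ the vector fields of $\h$ correspond under $\psi$ to the fundamental vector fields, and those of $\g$ correspond to lifts of the infinitesimal automorphisms defined by $\varphi$.
\end{prop}
\begin{proof}
The chart $\psi$ identifies $\sll(V)$ with the germs of projective vector fields at $u$. Let $\mathfrak n\subset\sll(V)$ consist of the germs which project to infinitesimal automorphisms. The projection $\pi_*:\mathfrak n\to\g$ is a surjective homomorphism, and its kernel contains the algebra $\h$ of fundamental vector fields. By the Levi--Malcev theorem $\h$ lies in a Levi subalgebra $\mathfrak l$ of $\mathfrak n$, and $\pi_*\mathfrak l=\g$. The ideal of $\mathfrak l$ complementary to $\mathfrak l\cap\ker\pi_*$ maps isomorphically onto $\g$ and commutes with $\h$. This gives the module structure. Since $T_uN=V/\R v$, (M1) expresses the freeness of the action of $H$. Finally $V/\hh v=T_{\pi(u)}M=\g/\p$, which is (M2).
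\end{proof}

\noindent
{\bf 2.2 \ Known results}

\medskip\noindent
We shall use three facts about complex simple groups.

\smallskip
(F1) \emph{Let $L$ be a simple group and $W$ an irreducible $L$-module of dimension $k>m\ge1$. Suppose that $L\times GL(m)$ has an open orbit in $W\otimes\C^m$ and has no nonconstant relative invariant. Then either the image of $L$ is $SL(W)$ or $Sp(W)$, or else $\min(m,k-m)\le2$ and, up to an automorphism of $L$, the pair $(L,W)$ is $(SL(2n+1),\Lambda^2\C^{2n+1})$ with $n\ge2$ or $Spin(10)$ with a half-spin module.}

This is read off from part III of the table in \cite[$\S$ 7]{SK}. Indeed, unless the image is $SL(W)$, replacing $m$ by $\min(m,k-m)$ gives the reduced triplet in the castling class.

\smallskip
(F2) \emph{A simple subalgebra of $\sll(k,\C)$ which acts irreducibly and is not $\sll(k,\C)$ has dimension at most $k(k+1)/2$.}

This follows from the well known smallest dimensions of modules. A nontrivial irreducible $\sll(n)$-module other than $\C^n$ and its dual has dimension at least $3n/2$. For $\mathfrak{so}(n)$ with $n\ge7$ and for the symplectic algebras the natural module is the smallest. For the exceptional algebras the smallest dimensions are $7,26,27,56,248$.

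\smallskip
(F3) (Onishchik \cite{On}, Demazure \cite{De}) \emph{If $G$ is simple of adjoint type and $P$ is a proper parabolic subgroup, then $\Aut^0(G/P)=G$, with three exceptions: $PSp(2r)$ acting on $\PP^{2r-1}$, $SO(2r+1)$ acting on the maximal isotropic subspaces, and $G_2$ acting on the five-dimensional quadric. In these cases $\Aut^0(G/P)$ is $PGL(2r)$, $PSO(2r+2)$ and $SO(7)$ respectively.}

\section{Solutions of the Grassmannian type equation}
The castling transformation of $\bk$ at $k_i$ replaces $k_i$ by $k_i'=lp/k_i-k_i$. It may also be applied after adjoining an entry $1$. Equation $(\ast)$ can be written as
\begin{equation}\label{vieta}
k_ik_i'=\alpha\beta+\sum_{s\ne i}(k_s^2-1).
\end{equation}
Hence $k_i'>0$ for a solution, and the transform is again a solution. The operation is involutive, and it generates castling equivalence. Note that
\begin{equation}\label{cong}
k_i'\equiv-k_i\pmod l,\qquad k_i'\equiv-k_i\pmod{k_s}\quad(s\ne i).
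\end{equation}

The next estimate does not assume $(\ast)$. It will be used again in $\S$ 5.

\begin{lem}\label{estimate}
Let $2\le k_1\le\dots\le k_j$ and $p>l$. Put $k=k_j$, $m=lp/k$ and
\[
e=\alpha\beta+1+\sum_{i<j}(k_i^2-1).
\]
Then $e\le km/2$, and the inequality is strict if $m=k+1$.
\end{lem}
\begin{proof}
We have $1+\sum_{i<j}(k_i^2-1)\le p$. This is clear for $j=1$. For $j\ge2$ the left side is at most $k(k_1+\dots+k_{j-1})\le p$, because a sum of integers $\ge2$ does not exceed their product. If $l\ge4$, then $\alpha\beta\le l^2/4<lp/4$ and $p\le lp/4$, so $e<lp/2=km/2$. If $l=3$, then $e\le2+p\le3p/2$. Equality forces $p=4$, and then $(k,m)$ is $(2,6)$ or $(4,3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arith}]
Order the entries increasingly. Equation $(\ast)$ is equivalent to
\begin{equation}\label{factor}
(\alpha-p)(\beta-p)=D.
\end{equation}
If $j\le1$, then $D=0$, so the solutions are $(\alpha)$ and its transform $(\beta)$. If $j\ge2$, then $\sum k_i^2\le k_jp\le p^2/2$, whence
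\begin{equation}\label{Dlarge}
D>p^2/2.
\end{equation}

(1) Let $\bk$ be a solution with $j\ge2$ which is not exceptional. By \eqref{factor} and \eqref{Dlarge} we have $p>\beta$. If $p\le l$, the positive numbers $p-\alpha$ and $p-\beta$ have sum at most $p$. Then $D\le p^2/4$, contrary to \eqref{Dlarge}. So $p>l$, and \eqref{vieta} and Lemma \ref{estimate} give $k(m-k)=e-1<km/2$. Thus $m-k<k$, and castling at the largest entry decreases $p$. Therefore each class contains $(\alpha)$ or an exceptional solution.

Let $I(\bk)$ be the multiset of the classes of the $k_i$ in $(\Z/l\Z)/\{\pm1\}$, with the class of $1$ deleted. By \eqref{cong} it is constant on castling classes. A tuple with all entries in $[2,l/2]$ is determined by $I$. This applies to $(\alpha)$ and to the exceptional solutions, so no two of them are equivalent. The class of $\pm p$ modulo $l$ is also constant on castling classes. An exceptional solution has $0<p<\alpha\le l/2$, so it violates $(\ast\ast)$. This proves (1).

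(2) A nonempty solution with all $k_i<\alpha$ has its entries in $[2,l/2]$. Comparing the invariants $I$, we see that it equals the representative of its class found in (1). It is not $(\alpha)$, so it is exceptional. The converse is clear. The second assertion restates \eqref{factor} with $d=\alpha-p$.

(3) If there is no exceptional solution, all solutions are admissible by (1). The invariant $I$ shows that each entry of an admissible tuple is congruent to $\pm1$ or $\pm\alpha$ modulo $l$. Being at least $2$, it is at least $\alpha$. On the other hand, for a solution with $j\ge2$ we have $k_1'\ge lk_j-k_1>k_j$. So if we start from an exceptional solution and repeatedly castle at the smallest entry, all entries tend to infinity.

(4) An exceptional solution has $j\ge2$, so $p$ is composite and less than $\alpha$. This is impossible for $\alpha\le4$. For $\alpha=6$ it forces $\bk=(2,2)$ and $d=2$, but $D(2,2)=9$ is odd. For odd $\alpha\ge5$ take $\bk=(2,(\alpha-1)/2)$ and $d=1$. For even $\alpha\ge8$ write $\alpha-2=2^ab$ with $b$ odd. Take $\bk=(2^a,b)$ if $b>1$, and $\bk=(2,2,2^{a-2})$ if $b=1$. An odd number of entries are even, so $D$ is even. Also $D>4$ by \eqref{Dlarge}. Hence $d=2$ satisfies the conditions in (2).
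\end{proof}

\begin{lem}\label{coprime}
The entries of an admissible tuple are pairwise coprime. In particular they are distinct, and at most one is even. If $\alpha$ and $\beta$ are even, exactly one is even.
\end{lem}
\begin{proof}
Pairwise coprimality holds for $(\alpha)$ and is preserved by castling, by \eqref{cong}. The last assertion follows from $(\ast\ast)$.
\end{proof}

\section{Castling transformations}
In this section we construct the bundles $M_\bk$, first working over $\C$. The following lemma is the argument of \cite[$\S$ 2]{SK}, adapted to linear models.

\begin{lem}\label{castle}
Let $V'$ be a complex $\g\oplus\h'$-module of dimension $m>k\ge1$. Put
\[
V=V'\otimes\C^k,\quad \h=\h'\oplus\sll(k),\qquad V_c=V'^*\otimes\C^{m-k},\quad \h_c=\h'\oplus\sll(m-k).
\]
Then $GL(k)$ acts freely on $V^\circ$, and $GL(m-k)$ acts freely on $V_c^\circ$. There is a bijection $V^\circ/GL(k)\to V_c^\circ/GL(m-k)$, equivariant for the normalizer of $\h'$ in $GL(V')$. If $v$ and $v_c$ correspond, then $(\h,V,v)$ is a linear model of $(\g,\p)$ iff $(\h_c,V_c,v_c)$ is one.
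\end{lem}
\begin{proof}
A tensor of rank less than $k$ is killed by a nonzero element of $\mathfrak{gl}(k)$, so it is not in $V^\circ$. The tensors of rank $k$ form a principal $GL(k)$-bundle over the Grassmannian $Gr_k(V')$; write $v\mapsto\langle v\rangle$ for the projection. Let $T$ be the tangent space at $\langle v\rangle$. Then (M1) says that $\h'\to T$ is injective, and (M2) says that $\g\to T/\h'\langle v\rangle$ is surjective with kernel $\p$. The same description holds for $V_c$. Taking annihilators identifies $Gr_k(V')$ equivariantly with $Gr_{m-k}(V'^*)$.
\end{proof}

\begin{prop}\label{cxmodel}
Let $\bk$ be admissible and $\dim U=l$. Put $V=U\otimes\bigotimes\C^{k_i}$, $\h=\bigoplus\sll(k_i,\C)$ and $\bar H=\prod PGL(k_i,\C)$. Then $\bar H$ acts freely on $\PP(V^\circ)$. For some $\gamma\in\{\alpha,\beta\}$ there is a $PGL(U)$-equivariant surjection $q:\PP(V^\circ)\to Gr_\gamma(U)$ whose fibres are the $\bar H$-orbits.
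\end{prop}
\begin{proof}
For $\bk=(\alpha)$ take $q([v])=\langle v\rangle$. By Theorem \ref{arith} (1) it suffices to pass from a tuple to its transform at $k_i$. Apply Lemma \ref{castle} to $V'=U\otimes\bigotimes_{s\ne i}\C^{k_s}$. The group $\bar H$ acts freely on $\PP(V^\circ)$ iff $\prod_{s\ne i}PGL(k_s,\C)$ acts freely on $V^\circ/GL(k_i)$, and the two orbit spaces agree. So the assertion passes to $V_c$, with $Gr_\gamma(U)=Gr_{l-\gamma}(U^*)$.
\end{proof}

Thus $\PP(V^\circ)$ is a single orbit of $PGL(U)\times\bar H$, and $q$ is a fibration of homogeneous spaces. The isotropy algebra of $q([v])$ is
\begin{equation}\label{isotropy}
\{\xi\in\sll(U)\mid \xi v\in\hh v\}.
\end{equation}

We now pass to real forms. Let $\K=\R$ or $\HH$, and assume that $\alpha$ and $\beta$ are even if $\K=\HH$. Put $k_0=l$, and for $0\le i\le j$ let
\[
\A_i=\begin{cases}\Mat(k_i/2,\HH)&\text{if $\K=\HH$ and $k_i$ is even,}\\ \Mat(k_i,\R)&\text{otherwise.}\end{cases}
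\]
By Lemma \ref{coprime} either none or two of these algebras are quaternionic. Hence $\A_0\otimes\dots\otimes\A_j=\End(V_\bk)$ for a real vector space $V_\bk$, whose complexification is the space $V$ of Proposition \ref{cxmodel}. Put
\[
G_{\K}=\A_0^\times/\R^*,\qquad H_\bk=\prod_{i\ge1}\A_i^\times/\R^*,\qquad \Omega_\bk=\PP(V_\bk^\circ).
\]
Their Lie algebras are $\g_{\K}=[\A_0,\A_0]$ and $\h_\bk=\bigoplus_{i\ge1}[\A_i,\A_i]$. We let $H_\bk$ act on $\Omega_\bk$ from the right through inverses.

Let $X_\gamma$ be the set of points of $Gr_\gamma(U)$ whose isotropy algebra is defined over $\R$, for the real form $\g_{\K}$. For $\K=\R$ it is the real Grassmannian of $\gamma$-planes. For $\K=\HH$ it is the quaternionic Grassmannian of $\gamma/2$-planes, and it is empty if $\gamma$ is odd. The group $G_{\K}$ is transitive on $X_\gamma$. The orthogonal complement $\perp:X_\beta\to X_\alpha$ is equivariant for the automorphism $*:g\mapsto{}^t\bar g^{-1}$. As $l\ge3$, every automorphism of $\g_{\K}$ has exactly one of the forms $\Ad(g)$ and $\Ad(g)\circ*$ with $g\in G_{\K}$.

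\begin{prop}\label{realmodel}
The map $q$ restricts to a $G_{\K}$-equivariant principal $H_\bk$-bundle $\Omega_\bk\to X_\gamma$.
\end{prop}
\begin{proof}
The set $\Omega_\bk$ is nonempty, because real points are Zariski dense in $V$. By \eqref{isotropy} it is mapped into $X_\gamma$, and by equivariance onto $X_\gamma$. Two real points with the same image differ by a unique element of $\bar H$, which is real by uniqueness. By the Skolem--Noether theorem the real points of $\bar H=\prod\Aut(\A_i\otimes\C)$ form $H_\bk$. So $\Omega_\bk$ is homogeneous under $G_{\K}\times H_\bk$, and $H_\bk$ is simply transitive on the fibres.
\end{proof}

If $\gamma=\alpha$, put $q^+=q$. If $\gamma=\beta$, put $q^-={\perp}\circ q$, and let $G_{\K}$ act on $\Omega_\bk$ through $*$. Exactly one sign is defined if $\alpha<\beta$, and both are defined if $\alpha=\beta$. In each case $q^\pm:\Omega_\bk\to X_\alpha$ is a $G_{\K}$-equivariant principal bundle.

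Let $\{(O_a,\varphi_a)\}$ be a $(G_{\K},X_\alpha)$-structure on $M$, with locally constant transition functions $\tau_{ba}:O_a\cap O_b\to G_{\K}$. We define $M_\bk^\pm$ by gluing the manifolds
\[
\{(x,w)\in O_a\times\Omega_\bk\mid \varphi_a(x)=q^\pm(w)\}
\]
along $(x,w)\mapsto(x,\tau_{ba}(x)w)$. The maps $(x,w)\mapsto w$ are the charts of an $H_\bk$-invariant flat projective structure. This bundle is compatible, because $G_{\K}$ acts projectively on $\Omega_\bk$.

For $\K=\R$, the set $\Omega_\bk$ is the only open orbit in $\PP(V_\bk)$, so this atlas is the one in \cite[Theorem 7.1]{K2}. Thus the $M^\pm_\bk$ are exactly Kato's castling transforms of $M$. The sign records the parity of the number of transformations.

\section{A classification of linear models}
Until Proposition \ref{realclass} the ground field is $\C$. Let $(\h,V,v)$ be a linear model of $(\g,\p)$. Let $G$ and $H$ be the simply connected groups of $\g$ and $\h$, let $P\subset G$ be the parabolic subgroup of $\p$, and put $\hat H=H\times\C^*$ and $X=G/P$.

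By (M2) the orbit $\Omega=(G\times\hat H)v$ is Zariski open, and it lies in $V^\circ$. The image in $G$ of the isotropy group of $v$ has Lie algebra $\p$, so it equals $P$. Hence there is a smooth equivariant morphism $q:\Omega\to X$ whose fibres are the $\hat H$-orbits.

\begin{lem}\label{noinv}
Every $G\times H$-invariant polynomial on $V$ is constant, and $V\setminus\Omega$ has codimension at least $2$.
\end{lem}
\begin{proof}
Let $\mathfrak s\subset\g\oplus\hh$ be the isotropy algebra of $v$. By (M1) and (M2) it is isomorphic to $\p$, so it is not unimodular. Suppose that $F\ne0$ is an invariant, homogeneous of positive degree. Then $F(v)\ne0$, and differentiating $F$ at $v$ shows that $\mathfrak s\subset\g\oplus\h$. So $\mathfrak s$ acts with trace zero on $V$ and on $\g\oplus\hh$. Since $V\cong(\g\oplus\hh)/\mathfrak s$ as an $\mathfrak s$-module, $\mathfrak s$ is unimodular. This contradiction proves the first assertion.

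A hypersurface in $V\setminus\Omega$ would be stable under $G\times H$. Its equation would be invariant, as $G\times H$ has no nontrivial character.
\end{proof}

\begin{lem}\label{irred}
The $G\times H$-module $V$ is irreducible.
\end{lem}
\begin{proof}
Let $Z$ be the centralizer of $G\times H$ in $GL(V)$. It preserves the unique open orbit $\Omega$ and permutes the fibres of $q$. The resulting action on $X$ commutes with $G$. It is therefore trivial, since $P$ has only one fixed point in $X$.

Let $E\in\End_{G\times H}(V)$, which is the Lie algebra of $Z$. For $u\in\Omega$ we get $Eu\in\ker dq_u=\hh u$. By (M1) there is a unique $\eta(u)\in\hh$ with $Eu=\eta(u)u$. The map $\eta:\Omega\to\hh$ is holomorphic, and $\eta(cu)=\eta(u)$ for $c\in\C^*$. By Lemma \ref{noinv} and Hartogs' theorem it extends holomorphically to $V$. Letting $c\to0$, we see that it is constant. Thus $E\in\hh$. Since $E$ commutes with the semisimple algebra $\h$, it is a scalar. As $V$ is completely reducible, it is irreducible.
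\end{proof}

We may now write $V=U\otimes W$, where $U$ is an irreducible $G$-module and $W$ is an irreducible $H$-module.

\begin{lem}\label{grass}
The variety $X$ is $G$-isomorphic to a Grassmannian $Gr_\gamma(U)$. The triple $(\h,V,v)$ is also a linear model of $(\sll(U),\tilde\p)$, where $\tilde\p$ is the isotropy algebra of the $\gamma$-plane $q(v)$. Either $\g=\sll(U)$, or $\g=\spp(U)$ and $X$ is a projective space.
\end{lem}
\begin{proof}
Let $\tilde\Omega\supset\Omega$ be the orbit of $v$ under $SL(U)\times\hat H$. Let $\tilde P\subset SL(U)$ be the image of the isotropy group of $v$. There is an open map $\tilde\Omega\to SL(U)/\tilde P$ whose fibres are the $\hat H$-orbits. So we get an injective $G$-morphism $X\to SL(U)/\tilde P$ with open image. Since $X$ is compact and the target is connected, it is an isomorphism. Hence $\tilde P$ is parabolic, $X$ is a variety of partial flags in $U$, and (M2) holds for $\sll(U)$ and the Lie algebra $\tilde\p$ of $\tilde P$.

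Let $Y_1,Y_2$ be prime divisors of $X$. The closure of $q^{-1}(Y_i)$ is an $\hat H$-stable hypersurface of $V$. Its reduced equation $F_i$ is $H$-invariant and homogeneous, of some degree $d_i>0$. The function $F_1^{d_2}/F_2^{d_1}$ is $\hat H$-invariant, so it descends to a rational function on $X$ with divisor $d_2Y_1-d_1Y_2$. Thus $X$ has Picard number one. It follows that $\tilde P$ is a maximal parabolic subgroup and that $\g$ is simple. The last assertion follows from (F3), since $\Aut^0(X)=PGL(U)$; note that $SO(5)\subset PSO(6)$ is the case $PSp(4)\subset PGL(4)$.
\end{proof}

Put $l=\dim U$ and $\{\alpha,\beta\}=\{\gamma,l-\gamma\}$ with $\alpha\le\beta$. Then $l\ge3$, because $\dim X\ge2$. Decompose $\h=\h_1\oplus\dots\oplus\h_j$ into simple ideals, and correspondingly $W=W_1\otimes\dots\otimes W_j$. Put $k_i=\dim W_i$. Then $k_i\ge2$, and we may assume $k_1\le\dots\le k_j$.

\begin{thm}\label{cxclass}
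We have $\h_i=\sll(W_i)$ for all $i$, and $\bk=(k_1,\dots,k_j)$ is admissible.
\end{thm}
\begin{proof}
By Lemma \ref{grass} we may assume $\g=\sll(U)$. We argue by induction on $p=\dim W$. Conditions (M1) and (M2) give
\begin{equation}\label{dimension}
lp=\dim\h+1+\alpha\beta.
\end{equation}
The case $p=l$ does not occur, since the determinant would contradict Lemma \ref{noinv}.

Suppose $p<l$. As $\Omega$ is open, $v$ has rank $p$. We have $\p v\subset\hh v\subset\langle v\rangle\otimes W$, so the $p$-dimensional subspace $\langle v\rangle\subset U$ is $\p$-stable. Hence $p=\gamma$, and \eqref{dimension} gives $\dim\h=p^2-1$. Thus $\h=\sll(W)$ and $\bk=(\gamma)$, which is admissible.

Suppose $p>l$. Put $k=k_j$, and write $V=V'\otimes W_j$ with $m=\dim V'\ge3$. Since $\dim\h_i\le k_i^2-1$, equation \eqref{dimension} and Lemma \ref{estimate} give
\begin{equation}\label{big}
\dim\h_j\ge km-e\ge km/2,
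\end{equation}
and the second inequality is strict if $m=k+1$. The determinant again excludes $m=k$.

Assume that $m<k$, and let $H_j$ be the simple factor of $H$ with Lie algebra $\h_j$. The group $H_j\times GL(V')$ has an open orbit in $V$. Its relative invariants are $G\times H$-invariant, so they are constant by Lemma \ref{noinv}. Thus (F1) applies.

Consider first the case where $\h_j$ is $\sll(W_j)$ or $\spp(W_j)$. We have $v\in V'\otimes\Pi$ for a hyperplane $\Pi\subset W_j$. Each of these algebras contains a nonzero element vanishing on $\Pi$. For a symplectic form $\omega$ such an element is $x\mapsto\omega(w,x)w$, where $w$ spans $\Pi^\perp$. This contradicts (M1).

In the other cases of (F1), the pair $(\dim\h_j,k)$ is $(4n^2+4n,\,2n^2+n)$ with $n\ge2$, or $(45,16)$. So $\dim\h_j<3k$ and $k\ge10$. Since $m\ge3$ and $\min(m,k-m)\le2$, we have $m\ge k-2\ge8$. This contradicts \eqref{big}.

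Therefore $m>k$. Now \eqref{big} gives $\dim\h_j>k(k+1)/2$, so $\h_j=\sll(W_j)$ by (F2). Using \eqref{big} once more, we get $k^2>km/2$, that is, $m-k<k$. By Lemma \ref{castle} there is a linear model on
\[
U^*\otimes W_1^*\otimes\dots\otimes W_{j-1}^*\otimes\C^{m-k}.
\]
It has the same $\alpha$ and $\beta$, and a smaller value of $p$. By induction $\h_i=\sll(W_i)$ for $i<j$, and $(k_1,\dots,k_{j-1},m-k)$ is admissible. Hence its castling transform $\bk$ is admissible.
\end{proof}

\begin{prop}\label{realclass}
Let $(\h,V,v)$ be a real linear model of $(\g,\p)$. Then there are data $\K,\alpha,\beta,\bk$ as in $\S$ 4 and a linear isomorphism $V\cong V_\bk$ with the following properties. It carries $\h$ onto $\h_\bk$, $\g$ into $\g_{\K}$, and $[v]$ into $\Omega_\bk$. The subalgebra $\p$ becomes the isotropy algebra of $q([v])$ in $\g$. Either $\g=\g_{\K}$, or $\K=\R$, $\alpha=1$ and $\g$ is the symplectic algebra of $\R^l$.
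\end{prop}
\begin{proof}
Apply the preceding results to the complexification. The $k_i$ are distinct by Lemma \ref{coprime}, so complex conjugation preserves each ideal $\sll(W_i)$. It therefore preserves the associative algebra $\End(W_i)$ generated by this ideal, and also the centralizer $\End(U)$ of $\h$. We obtain real forms $\B_0$ of $\End(U)$ and $\B_i$ of $\End(W_i)$ with
\[
\B_0\otimes\dots\otimes\B_j=\End(V),\qquad \h=\bigoplus_{i\ge1}[\B_i,\B_i],\qquad \g\subset[\B_0,\B_0].
\]
Each $\B_i$ is a matrix algebra over $\R$ or $\HH$, and the number of quaternionic ones is even. For $i\ge1$ only the factor with $k_i$ even can be quaternionic, and there is at most one such factor. So either all $\B_i$ are real matrix algebras, or exactly $\B_0$ and that factor are quaternionic. Put $\K=\R$ or $\HH$ accordingly.

The algebra $\tilde\p$ of Lemma \ref{grass} is given by \eqref{isotropy}, so it is defined over $\R$. Thus $X_\gamma\ne\emptyset$, and $\alpha,\beta$ are even if $\K=\HH$. Now $\B_i\cong\A_i$ for all $i$. The resulting isomorphism $\End(V)\cong\End(V_\bk)$ is induced by a linear isomorphism $V\cong V_\bk$. The assertions on $[v]$ and $\p$ follow from (M1), (M2) and \eqref{isotropy}.

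If $\g\ne\g_{\K}$, then $\g\otimes\C=\spp(U)$ and $\alpha=1$ by Lemma \ref{grass}. Hence $\K=\R$. The line of invariant bilinear forms on $U$ is defined over $\R$, so $\g$ is the symplectic algebra of a real form.
\end{proof}

\section{Description of compatible flat projective structures}
Let $M$ be a connected manifold with a $(G_{\K},X_\alpha)$-structure. Let $\pi:N\to M$ be a compatible projectively flat $H$-bundle with $\h$ semisimple. We call a map $\Phi$ from an open subset of $N$ to some $M_\bk^\pm$ \emph{adapted} if it is a projective local diffeomorphism over the identity of $M$ which relates the fundamental vector fields by an isomorphism $\sigma:\h\to\h_\bk$. Note that $\bk$ is determined by $\h$.

\begin{lem}\label{germs}
At each $u\in N$ there is a germ of an adapted map. Any two such germs take values in the same bundle $M_\bk^\pm$, and they differ by the action of a unique element of $H_\bk$.
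\end{lem}
\begin{proof}
Take charts $\psi$ and $\varphi$ as in Proposition \ref{linearize}, and apply Proposition \ref{realclass} to the linear model. The symplectic case does not arise, as $\g\otimes\C=\sll(l,\C)$ with $l\ge3$. The Lie algebra $\g$ determines $\K$ and $l$, and $\dim M$ determines $\alpha\beta$. So the data $\K,\alpha,\beta$ are the given ones.

After composing $\psi$ with an element of $G_{\K}$, we may assume that $\g=\g_{\K}$ acts on $V_\bk$ either in the natural way or through $*$. The algebra $\p$ is the isotropy algebra of a point of $X_\alpha$, and it is carried to that of $q([v])\in X_\gamma$. Hence $\gamma=\alpha$ in the first case and $\gamma=\beta$ in the second. So the corresponding map $q^\pm$ is defined.

For $u'$ near $u$ we have $\psi(u')\in\Omega_\bk$. An element of $\g$ vanishes at $\varphi(\pi(u'))$ iff its lift is vertical at $u'$, that is, iff it vanishes at $q^\pm(\psi(u'))$. Points of $X_\alpha$ are determined by their isotropy algebras, so $\varphi\circ\pi=q^\pm\circ\psi$. Thus $u'\mapsto(\pi(u'),\psi(u'))$ is adapted.

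Now take two adapted germs at $u$, with signs $\epsilon$ and $\epsilon'$. Over the chart $\varphi$ they differ by some $T\in PGL(V_\bk)$ which normalizes $\h_\bk$ and satisfies $q^{\epsilon'}\circ T=q^\epsilon$ on an open set. The $k_i$ are distinct, so $T$ normalizes each $\A_i$ with $i\ge1$, and hence also their common centralizer $\A_0$. By the Skolem--Noether theorem $T=(g,h)\in G_{\K}\times H_\bk$, acting in the natural way.

If $\epsilon\ne\epsilon'$, then $\perp$ agrees with an element of $G_{\K}$ on an open subset of $X_\alpha$. Then $*$ is induced by an element of $G_{\K}$, which is false. So $\epsilon=\epsilon'$. Now $g$ fixes an open subset of $X_\gamma$ pointwise, whence $g=1$. The element $h$ is unique because $H_\bk$ acts freely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We treat $\K=\R$ and $\K=\HH$ together. The bundles in (1) were constructed in $\S$ 4. For $\alpha=\beta$, Lemma \ref{germs} applied to $N=M_\bk^+$ shows that $M_\bk^+$ and $M_\bk^-$ are not isomorphic.

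We prove (2). By Lemma \ref{germs} we have $\h\cong\h_\bk$ for an admissible $\bk$. Let $N_0$ be a component of $N$. It is a principal bundle over $M$ for an open subgroup $H_0\subset H$.

For $u\in N_0$ consider the set of pairs $(\epsilon,\sigma)$ given by the adapted germs at $u$. By Lemma \ref{germs} it is a single $H_\bk$-orbit. A germ has a representative on a neighbourhood of $u$, so this orbit is locally constant in $u$, and hence constant. Fix a pair $(\epsilon,\sigma)$ in it. The adjoint action of $H_\bk$ is faithful, so at each point there is exactly one adapted germ with this pair. These germs glue to an adapted map $\Phi:N_0\to M_\bk^\epsilon$.

For $h\in H_0$ the map $u\mapsto\Phi(uh)$ is again adapted. By Lemma \ref{germs} and the connectedness of $N_0$, there is a unique $\rho(h)\in H_\bk$ with
\[
\Phi(uh)=\Phi(u)\rho(h)\qquad(u\in N_0).
\]
Then $\rho:H_0\to H_\bk$ is a smooth homomorphism with differential $\sigma$. So $\rho$ is a covering onto an open subgroup. In suitable local trivializations $\Phi$ is $\mathrm{id}\times\rho$. Hence $\Phi$ is a covering onto a component of $M_\bk^\epsilon$.

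Finally let $H=H_\bk$. We have $\Ad(\rho(h))=\sigma\Ad(h)\sigma^{-1}$ for $h\in H_0$. The group $\Ad(H_\bk)$ is normal in $\Aut(\h_\bk)$, since it consists of the automorphisms whose complexifications are inner. So $\rho$ extends to an automorphism of $H_\bk$, and $\Phi$ extends to an isomorphism from $N=N_0\times_{H_0}H$ onto $M_\bk^\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flag}]
If a compatible bundle exists, Propositions \ref{linearize} and \ref{realclass} show that (a), (b) or (c) holds. Conversely, in these cases the connected group $G$ is a subgroup of $G_{\K}$, and $X=X_\alpha$. So $M$ has a $(G_{\K},X_\alpha)$-structure, and the bundles $M_\bk^\pm$ are compatible. The assertions on case (b) are Lemma \ref{coprime} and the case $\K=\HH$ of the preceding proof.
\end{proof}

\section{Examples}
{\bf Conformally flat manifolds.} An oriented conformally flat Riemannian $4$-manifold is modelled on the quaternionic projective line, so $\K=\HH$ and $\alpha=\beta=2$. The admissible tuples $(2)$, $(2,7)$ and $(7,26)$ give the structure groups
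\[
SO(3),\qquad SO(3)\times PL(7),\qquad PL(7)\times\bigl(GL(13,\HH)/\R^*\bigr).
\]
Over $S^4$ the first bundle is the Hopf fibration $\R P^7\to S^4$. By Theorem \ref{flag}, a conformally flat Riemannian manifold of dimension $3$ or at least $5$ has no compatible projectively flat bundle with semisimple structure group.

\medskip\noindent
{\bf Bundles which are not compatible.} Put $n=\alpha\beta$. The torus $T^n$ has a flat Grassmannian structure of type $(\beta,\alpha)$, given by translations of the big cell. For any $k\ge2$, the map
\[
\R^n\times SL(k,\R)\to\PP(\R^n\oplus\Mat(k,\R)),\qquad (t,g)\mapsto[e^{t_1},\dots,e^{t_n},g]
\]
is a local diffeomorphism. It turns translations in $t$ and right translations in $g$ into linear maps. So $T^n\times SL(k,\R)$ is a projectively flat $SL(k,\R)$-bundle. However, $(k)$ is admissible only for $k=\alpha$ and $k=\beta$. Thus compatibility cannot be dropped from Theorem \ref{main}, for any type, even over a closed manifold.

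\medskip\noindent
{\bf Reductive structure groups.} For any $k$, consider the open subset of
\[
\PP\bigl((\R^l\otimes\R^\alpha)\oplus\Mat(k,\R)\bigr)
\]
where both components have maximal rank. It is a principal bundle over the Grassmannian with group $(GL(\alpha,\R)\times GL(k,\R))/\R^*$. The group $SL(l,\R)$ acts on it projectively, so it is compatible. Since $k$ is arbitrary, the restrictions of Theorem \ref{main} on the simple factors do not extend to reductive groups.

\end{document}
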